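# RSK on Young diagrams: a two-case induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azenhas, Gobet and Lecouvey described the image under RSK of the matrices supported on a Young diagram, and deduced the laws of the corresponding last passage times. We give a short proof by induction on the number of cells. If the diagram has two equal rows or columns, a Demazure operator removes a corner. Otherwise the diagram is a staircase, and subtracting a multiple of the antidiagonal removes a corner. Lascoux's staircase bijection and his nonsymmetric Cauchy identities, which the original proof assumes, come out as consequences.

## 1. Statements and earlier work

### 1.1 Notation

Fix $n\ge1$, and write $[n]=\{1,\dots,n\}$ and $\mathbb N=\{0,1,\dots\}$. For $m\le n$ we regard $\mathbb N^m$ as a subset of $\mathbb N^n$ by appending zeros. Given operators $O_i$ and a word $w=i_1\cdots i_a$, put $O_w=O_{i_1}\cdots O_{i_a}$.

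An *array* is an $n\times n$ matrix $A=(a_{ij})$ over $\mathbb N$. **Rows are numbered from bottom to top**, and columns from left to right. Let $r(A)$ and $c(A)$ be the vectors of row sums and column sums. A *Young diagram* is a set $\Lambda\subseteq[n]^2$ closed under moving down and left, and $M_\Lambda$ is the set of arrays that vanish outside $\Lambda$. The *staircase* $\rho_m$ consists of the cells $(i,j)$ with $i+j\le m+1$.

Tableaux are semistandard, with entries in $[n]$. The paper [AGL] numbers rows from the top and uses the column-insertion RSK map $\psi(A)=(P,Q)$. Its statements apply the Schützenberger involution $\iota$ to the first factor. We absorb $\iota$ into the map and put
$$\Psi(A)=(\iota P,\,Q).$$
Equivalently, $\Psi(A)$ is the pair (recording tableau, insertion tableau) that ordinary row-insertion RSK assigns to $(a_{ij})$; see [F, Appendix A].

The *Bruhat order* on $\mathbb N^n$ is generated by the relations $\alpha<\beta$, where $\beta$ is obtained by exchanging two entries $\alpha_i>\alpha_j$ with $i<j$. Let $s_i$ exchange the entries in positions $i$ and $i+1$, and put
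$$\pi_i\alpha=\max(\alpha,s_i\alpha),\qquad \bar\pi_i\alpha=\min(\alpha,s_i\alpha).$$
Let $K(T)\in\mathbb N^n$ be the weight of the right key of the tableau $T$. It is a rearrangement of the shape of $T$. The *Demazure atoms* and *Demazure crystals* are
$$\bar B_\alpha=\{T:K(T)=\alpha\},\qquad B_\alpha=\{T:K(T)\le\alpha\}.$$
Every atom is nonempty, so $B_\alpha\subseteq B_\beta$ if and only if $\alpha\le\beta$.

Let $e_i,f_i$ be the usual crystal operators, viewed as mutually inverse partial maps. For a set $Y$, let $\Delta_iY$ consist of all $f_i^ky$ with $y\in Y$ and $k\ge0$. As in [AGL], define $\dot\Delta_i$ on unions of atoms, atom by atom, by
$$\dot\Delta_i\bar B_\alpha=\begin{cases}\bar B_\alpha\sqcup\bar B_{s_i\alpha}&\text{if }\alpha_i>\alpha_{i+1},\\ \bar B_\alpha&\text{if }\alpha_i=\alpha_{i+1},\\ \varnothing&\text{if }\alpha_i<\alpha_{i+1}.\end{cases}$$

### 1.2 The theorems of Azenhas, Gobet and Lecouvey

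Let $\rho_m$ be the largest staircase contained in $\Lambda$. Choose a cell $(i_0,j_0)\in\rho_{m+1}\setminus\Lambda$, so that $i_0+j_0=m+2$. Every cell $(i,j)$ of $\Lambda\setminus\rho_m$ is of one of two kinds.

- *NW cells* have $i>i_0$ and $j<j_0$. Label such a cell $i-1$. Let $u$ be the word obtained by reading these labels by columns from right to left, each from top to bottom.
- *SE cells* have $i<i_0$ and $j>j_0$. Label such a cell $j-1$. Let $v$ be the word obtained by reading these labels by rows from top to bottom, each from right to left.

For $\mu\in\mathbb N^m$ write $\mu^*=(\mu_m,\dots,\mu_1)$. The main theorem is the following.

**Theorem A** [AGL, Theorem 3.17]. *For every Young diagram $\Lambda$ and every choice of $(i_0,j_0)$,*
$$\Psi(M_\Lambda)=\bigsqcup_{\mu\in\mathbb N^m}\dot\Delta_u\bar B_{\mu^*}\times\Delta_vB_\mu .$$

Its companion concerns the *truncated staircase* $\Lambda(p,q)=\rho_n\cap([p]\times[q])$, where $1\le p\le q\le n$. Write $\mu\in\mathbb N^p$ as $\tau\lambda$, with $\lambda$ a partition and $\tau\in\mathfrak S_p$ of minimal length. Let $\sigma_0$ be the longest element of $\mathfrak S_n$. Delete the letters $\ge q$ from a reduced word of $\sigma_0\tau$, and evaluate what remains in the Coxeter monoid, where $s_i^2=s_i$. This gives a permutation $(\sigma_0\tau)^{I_q}$. Put $\tilde\mu=(\sigma_0\tau)^{I_q}\lambda$.

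**Theorem B** [AGL, Theorem 3.9].
$$\Psi(M_{\Lambda(p,q)})=\bigsqcup_{\mu\in\mathbb N^p}\bar B_\mu\times B_{\tilde\mu}.$$

### 1.3 Earlier proofs

Lascoux [L] proved the staircase case of Theorem A, and the generating-function identity for every $\Lambda$. Fu and Lascoux [FL] reproved the staircase identity by divided differences. Choi and Kwon [CK] reproved the staircase bijection with Lakshmibai–Seshadri paths. Azenhas and Emami [AE] treated truncated staircases with semi-skyline fillings.

The proof of Theorem A in [AGL] assumes both of Lascoux's results. It proves disjointness and one inclusion, and then compares characters. The proof of Theorem B there assumes the staircase bijection and uses a theorem on intersections of Bruhat intervals with parabolic subgroups.

Feigin, Khoroshkin and Makedonskyi [FKM] expanded the Cauchy kernel of every $\Lambda$ into products of one atom and one Demazure character. They use a Pieri rule for key polynomials and highest weight categories. Khoroshkin and Makedonskyi [KM] gave a second proof through a Howe duality for Borel subalgebras.

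The most elementary earlier treatment of RSK on all diagrams that we know is Pena's [P], which builds on Lapointe and Pena [LP]. It first characterizes right keys by suprema of decreasing subwords. It then follows inequalities between keys through single insertions, and converts the resulting bounds into keys by a strictification procedure.

### 1.4 What is new

The contribution of this paper is the proof. Call $R\in M_\Lambda$ a *placement on $\Lambda$* if it has at most one nonzero entry in each row and in each column. We prove the following symmetric statement, in which the union need not be disjoint.

**Theorem 1.** *For every Young diagram $\Lambda$,*
$$\Psi(M_\Lambda)=\bigcup_{R\text{ a placement on }\Lambda}B_{r(R)}\times B_{c(R)} .$$

This is a set-theoretic counterpart of the sum of tensor products of Demazure modules found in [KM]. Its advantage is that both sides satisfy the same two recursions.

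The first recursion is the crystal form of Lascoux's device of adding a cell by a divided difference, which is also used in [AGL]. It applies to every diagram except the staircases, which in [L] and [AGL] need a separate theorem. The second recursion handles exactly the staircases. It rests on the observation that adding the antidiagonal to an array commutes with the relevant crystal operators, just as multiplication by the determinant commutes with $\mathfrak{sl}_m\times\mathfrak{sl}_m$. To our knowledge, closing the induction in this way is new.

The proof assumes no special case of the theorem. It follows no insertion path and computes no key, and it needs no path model, module or character identity. Its only inputs are the two classical facts in Section 2, neither of which concerns the support of a matrix.

Section 3 proves Theorem 1, and Section 4 deduces Theorems A and B. Section 5 derives the Cauchy identities and the percolation laws. Section 6, which is not needed for these results, recovers the explicit formulas of [AGL, §3.4] and Pena's form of the bijection.

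## 2. Two classical facts

For an array $A$ and $1\le j<n$, form a word $W_j(A)$ of brackets. Scan the rows from top to bottom. For row $i$, write $a_{i,j+1}$ closing brackets followed by $a_{ij}$ opening brackets. Match brackets in the usual way.

- The operator $f_j$ moves one unit from column $j$ to column $j+1$, in the row of the leftmost unmatched opening bracket.
- The operator $e_j$ moves one unit from column $j+1$ to column $j$, in the row of the rightmost unmatched closing bracket.

Each is undefined if there is no such bracket. Conjugating by the transposition $a_{ij}\leftrightarrow a_{ji}$ gives row operators $e'_i,f'_i$. We define $\Delta_j$ and $\Delta'_i$ on sets of arrays using $f_j$ and $f'_i$.

**Fact 1: RSK is an isomorphism of bicrystals** ([DK], [vL]). *The map $\Psi$ is a bijection from arrays to pairs of tableaux of the same shape. The two tableaux of $\Psi(A)$ have weights $r(A)$ and $c(A)$. Under $\Psi$, the operators $e'_i,f'_i$ become the crystal operators on the first tableau, and $e_j,f_j$ become those on the second.*

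**Fact 2: the recursion for Demazure crystals** ([LS], [K], [Li]). *For a partition $\lambda$ we have $B_\lambda=\{b_\lambda\}$, where $b_\lambda$ has weight $\lambda$ and is the only tableau of shape $\lambda$ on which no $e_i$ is defined. For all $\alpha$ and $i$,*
$$\Delta_iB_\alpha=B_{\pi_i\alpha}=B_\alpha\cup B_{s_i\alpha}.$$

Every $\alpha\in\mathbb N^m$ equals $\pi_w\lambda$, where $\lambda$ is its decreasing rearrangement and $w$ is a word with letters less than $m$. Then $B_\alpha=\Delta_w\{b_\lambda\}$. In particular $B_\alpha$ and $\bar B_\alpha$ are the same sets for $\mathfrak{gl}_m$ as for $\mathfrak{gl}_n$.

## 3. Proof of Theorem 1

For a placement $R$, put $X(R)=\Psi^{-1}(B_{r(R)}\times B_{c(R)})$. Let $X_\Lambda$ be the union of the sets $X(R)$ over all placements on $\Lambda$. We prove $M_\Lambda=X_\Lambda$ by induction on $|\Lambda|$. For the empty diagram both sides are $\{0\}$.

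### Case 1: two nonempty columns, or two nonempty rows, have equal length

By symmetry we treat columns. Let $j$ and $j+1$ be the last two columns of some height $h>0$. Then $\Lambda^-=\Lambda\setminus\{(h,j+1)\}$ is a Young diagram. It suffices to show
$$M_\Lambda=\Delta_jM_{\Lambda^-}\qquad\text{and}\qquad X_\Lambda=\Delta_jX_{\Lambda^-}.\tag{1}$$

Since the two columns have equal height, $M_\Lambda$ is stable under $e_j$ and $f_j$. For $A\in M_\Lambda$, the word $W_j(A)$ begins with $a_{h,j+1}$ closing brackets, all unmatched. Applying $e_j$ as often as possible therefore takes $A$ into $M_{\Lambda^-}$. This proves the first equality.

Exchanging columns $j$ and $j+1$ is an involution $R\mapsto R'$ on the placements on $\Lambda$. Row $h$ has at most one nonzero entry, so at least one of $R$ and $R'$ is a placement on $\Lambda^-$. By Facts 1 and 2, $\Delta_jX(R)=X(R)\cup X(R')$. This proves the second equality.

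### Case 2: all other nonempty diagrams

Each nonempty row is now exactly one cell longer than the row above it, so $\Lambda=\rho_m$ for some $m\ge1$. Its corners are the cells $(k,m+1-k)$, for $k\in[m]$. Let $\Lambda_k$ be $\Lambda$ without its $k$-th corner. Let $J$ be the array with $1$ at each corner and $0$ elsewhere. It suffices to show
$$M_\Lambda=\bigcup_{k=1}^m\,(M_{\Lambda_k}+\mathbb NJ)\qquad\text{and}\qquad X_\Lambda=\bigcup_{k=1}^m\,(X_{\Lambda_k}+\mathbb NJ).\tag{2}$$

For the first equality, subtract $J$ until some corner entry is zero. For the second, call a placement *antidiagonal* if it is supported on the corners. We make two observations.

**(a)** *$X_\Lambda$ is the union of the sets $X(R)$ with $R$ antidiagonal.*

Let $R$ be any placement on $\Lambda$. For $i=1,\dots,m$ in turn, slide the nonzero entry of row $i$, if there is one, right to the corner $(i,m+1-i)$. If the entry moves, its new column was empty: that column meets only rows $1,\dots,i$, and the entries of the lower rows are already further right. Each slide thus fixes $r(R)$ and raises $c(R)$ in Bruhat order, so it can only enlarge $X(R)$.

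**(b)** *If $R$ is antidiagonal, then $X(R)+J=X(R+J)$.*

Let $A$ be any array and let $j<m$. Adding $J$ to $A$ inserts one adjacent pair "$(\,)$" into $W_j(A)$. Indeed, row $m+1-j$ gains a final opening bracket, and the next row scanned gains an initial closing bracket. The unmatched brackets and their rows do not change. Hence $A\mapsto A+J$ commutes with $e_j$ and $f_j$, and does not affect whether they are defined. Since $J$ is symmetric, the same holds for $e'_j$ and $f'_j$.

For a partition $\lambda\in\mathbb N^m$, put $H_\lambda=\Psi^{-1}(b_\lambda,b_\lambda)$. It is the only array with row and column sums $\lambda$ on which no $e_j$ or $e'_j$ is defined. None of these operators is defined on $H_\lambda+J$ either. For $j<m$ this was just shown, and for $j\ge m$ row $j+1$ and column $j+1$ are zero. So $H_\lambda+J=H_{\lambda+\mathbf 1}$, where $\mathbf 1=(1,\dots,1)\in\mathbb N^m$.

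Now write $r(R)=\pi_w\lambda$ and $c(R)=\pi_z\lambda$, where the words $w$ and $z$ have letters less than $m$. Then $r(R+J)=\pi_w(\lambda+\mathbf 1)$ and $c(R+J)=\pi_z(\lambda+\mathbf 1)$. Therefore
$$X(R)+J=\Delta'_w\Delta_z\{H_\lambda\}+J=\Delta'_w\Delta_z\{H_{\lambda+\mathbf 1}\}=X(R+J),$$
which proves (b).

By (a) and (b), $X_\Lambda$ is stable under adding $J$. It contains every $X_{\Lambda_k}$, so it contains every $X_{\Lambda_k}+\mathbb NJ$. Conversely, each antidiagonal $R$ equals $R_0+tJ$, where $t\in\mathbb N$ and $R_0$ is an antidiagonal placement on some $\Lambda_k$. Then
$$X(R)=X(R_0)+tJ\subseteq X_{\Lambda_k}+\mathbb NJ.$$
Together with (a), this proves (2) and the theorem. ∎

## 4. Proofs of Theorems A and B

We use two elementary properties of Bruhat order:
$$\alpha\le\beta\in\mathbb N^m\ \Longrightarrow\ \alpha\in\mathbb N^m\text{ and }\beta^*\le\alpha^*,\tag{3}$$
$$\alpha\le\pi_i\beta\iff\bar\pi_i\alpha\le\beta.\tag{4}$$
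Property (3) is immediate for a generating relation. Property (4) is the usual lifting property. To check it, note that $\pi_i$ preserves order by Fact 2. So does $\bar\pi_i$, which is the conjugate of $\pi_{n-i}$ by the reversal of $\mathbb N^n$. Now apply $\bar\pi_i$ to the left inequality of (4), or $\pi_i$ to the right one.

### Proof of Theorem A

Build $\Lambda$ from $\rho_m$ by adding first the NW cells and then the SE cells, each in the reverse of their reading order.

Just after an SE cell $(i,j)$ is added, columns $j-1$ and $j$ both have height exactly $i$. Indeed, these columns contain no NW cells, and their cells in $\rho_m$ lie in rows at most $m+2-j\le i$. Their SE cells present at that moment are exactly those in rows at most $i$. By (1), adding this cell applies $\Delta_{j-1}$ to the set of arrays. Symmetrically, adding an NW cell $(i,j)$ applies $\Delta'_{i-1}$. Hence $M_\Lambda=\Delta_v\Delta'_uM_{\rho_m}$.

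By Theorem 1 and observation (a), $\Psi(M_{\rho_m})=\bigcup_{\nu\in\mathbb N^m}B_\nu\times B_{\nu^*}$. Therefore
$$\Psi(M_\Lambda)=\bigcup_{\nu\in\mathbb N^m}B_{\pi_u\nu}\times\Delta_vB_{\nu^*}.\tag{5}$$

Write $u=i_1\cdots i_a$, and for a tableau $S$ put $\gamma(S)=\bar\pi_{i_a}\cdots\bar\pi_{i_1}K(S)$. By (4), $S\in B_{\pi_u\nu}$ if and only if $\gamma(S)\le\nu$. By (3), such a $\nu\in\mathbb N^m$ exists only if $\gamma(S)\in\mathbb N^m$, and then the choice $\nu=\gamma(S)$ gives the largest second factor in (5). Thus
$$\Psi(M_\Lambda)=\bigsqcup_{\nu\in\mathbb N^m}\{S:\gamma(S)=\nu\}\times\Delta_vB_{\nu^*}.$$

The definition of $\dot\Delta_i$ says precisely that $\dot\Delta_i\bar B_\nu$ is the union of the atoms $\bar B_\alpha$ with $\bar\pi_i\alpha=\nu$. Iterating gives $\dot\Delta_u\bar B_\nu=\{S:\gamma(S)=\nu\}$. Setting $\nu=\mu^*$ finishes the proof. ∎

### Proof of Theorem B

For $\Lambda=\rho_n$, Theorem A reads
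$$\Psi(M_{\rho_n})=\bigsqcup_{\mu\in\mathbb N^n}\bar B_\mu\times B_{\sigma_0\mu}.$$
By the statement on weights in Fact 1, $\Psi(M_{\Lambda(p,q)})$ consists of the pairs $(S,T)$ in this set such that $S$ has entries at most $p$ and $T$ has entries at most $q$.

Write $w|k$ for the word $w$ with its letters $\ge k$ deleted. The operator $f_i$ changes one entry $i$ into $i+1$. So the operators with $i<k$ create no entry above $k$. Any use of an operator with $i\ge k$ creates such an entry, and no later $f_j$ lowers it. Hence, for a partition $\lambda\in\mathbb N^k$,
$$\{T\in B_{\pi_w\lambda}:\ T\text{ has entries at most }k\}=B_{\pi_{w|k}\lambda}.\tag{6}$$

If $S$ has entries at most $p$, its shape lies in $\mathbb N^p$, so (6) and (3) give $K(S)\in\mathbb N^p$. Conversely, if $K(S)\in\mathbb N^p$, then $S$ is obtained from some $b_\lambda$ with $\lambda\in\mathbb N^p$ by operators $f_i$ with $i<p$, so its entries are at most $p$. The condition on $S$ therefore selects exactly the terms with $\mu\in\mathbb N^p$.

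Next, $\pi_w\lambda=\sigma\lambda$ whenever $\lambda$ is a partition and $w$ evaluates to $\sigma$ in the Coxeter monoid. Indeed, the sorting operators $\pi_i$ satisfy the monoid relations, so we may assume that $w$ is reduced. The claim then follows by induction, because $\ell(s_i\sigma)>\ell(\sigma)$ means $\sigma^{-1}(i)<\sigma^{-1}(i+1)$, which gives $(\sigma\lambda)_i\ge(\sigma\lambda)_{i+1}$.

Now let $\mu=\tau\lambda\in\mathbb N^p$, and let $w$ be a reduced word of $\sigma_0\tau$. Then $\pi_w\lambda=\sigma_0\mu$ and $\pi_{w|q}\lambda=\tilde\mu$. By (6), the condition on $T$ cuts $B_{\sigma_0\mu}$ down to $B_{\tilde\mu}$. ∎

## 5. Cauchy identities and last passage percolation

Let $\kappa_\alpha$ and $\bar\kappa_\alpha$ be the weight generating functions of $B_\alpha$ and $\bar B_\alpha$. The Demazure character formula [LS, K] states that $D_i\kappa_\alpha=\kappa_{\pi_i\alpha}$, where
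$$D_iF=\frac{x_iF-x_{i+1}\,s_iF}{x_i-x_{i+1}}.$$
It follows that $D_i\bar\kappa_\nu$ is the generating function of $\dot\Delta_i\bar B_\nu$. Indeed, by (4), each of these two expressions sums over $\nu\le\beta$ to $\kappa_{\pi_i\beta}$, for every $\beta$, so they agree by Möbius inversion.

Summing $x^{r(A)}y^{c(A)}$ over the arrays in Theorems A and B now gives
$$\prod_{(i,j)\in\Lambda}\frac1{1-x_iy_j}=\sum_{\mu\in\mathbb N^m}(D_u\bar\kappa_{\mu^*})(x)\,(D_v\kappa_\mu)(y),\tag{7}$$
$$\prod_{(i,j)\in\Lambda(p,q)}\frac1{1-x_iy_j}=\sum_{\mu\in\mathbb N^p}\bar\kappa_\mu(x)\,\kappa_{\tilde\mu}(y).\tag{8}$$
Our $x_i$ is $x_{n+1-i}$ in [AGL]. The arXiv text of [AGL] prints the atom in (8) with index $(\mu_p,\dots,\mu_1)$. This is a misprint: their bijection gives the index $\mu$, and the degree-one terms for $n=p=q=2$ confirm it.

Now take $x_i,y_j\in[0,1)$. Let $A\in M_\Lambda$ be random, with independent entries satisfying $\Pr(a_{ij}=k)=(1-x_iy_j)(x_iy_j)^k$ for $(i,j)\in\Lambda$. Let $L$ be the largest sum of entries along a path from $(n,n)$ to $(1,1)$ with steps down and left.

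**Corollary** [AGL, §4]. *With $Z_\Lambda=\prod_{(i,j)\in\Lambda}(1-x_iy_j)$,*
$$\Pr(L=k)=Z_\Lambda\sum_{\mu\in\mathbb N^m,\ \max\mu=k}(D_u\bar\kappa_{\mu^*})(x)\,(D_v\kappa_\mu)(y).$$
*For $\Lambda=\Lambda(p,q)$ we also have*
$$\Pr(L=k)=Z_\Lambda\sum_{\mu\in\mathbb N^p,\ \max\mu=k}\bar\kappa_\mu(x)\,\kappa_{\tilde\mu}(y).$$

*Proof.* An array $A\in M_\Lambda$ has probability $Z_\Lambda\,x^{r(A)}y^{c(A)}$. By Schensted's theorem [F, Chapters 3–4], $L$ is the length of the first row of the tableaux in $\Psi(A)$. On the term indexed by $\mu$ in Theorem A or B, this length is $\max\mu$. ∎

## 6. An explicit form for every diagram

Given $\Lambda$ and $\alpha\in\mathbb N^n$, build a placement $G_\alpha$ on $\Lambda$ as follows. Go through the columns $j=n,\dots,1$. Among the unused rows $i$ with $(i,j)\in\Lambda$, choose the lowest one for which $\alpha_i$ is maximal. Write $\alpha_i$ in the cell $(i,j)$ and mark row $i$ as used. If no row is available, leave the column zero. Call $\alpha$ *admissible* if $r(G_\alpha)=\alpha$.

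The next statement is Pena's theorem for ordinary diagrams [P], with a different rule for computing the second index. Its generating function is the "right" Cauchy identity of [FKM].

**Theorem C.**
$$\Psi(M_\Lambda)=\bigsqcup_{\alpha\text{ admissible}}\bar B_\alpha\times B_{c(G_\alpha)}.$$

*Proof.* Theorem 1 gives the inclusion $\supseteq$. For the other inclusion, let $R$ be a placement on $\Lambda$ and let $\alpha\le r(R)$. It suffices to transform $R$ into $G_\alpha$, ending with row sums $\alpha$, by steps that weakly raise $c(R)$.

First we arrange that $r(R)=\alpha$. We may suppose that $\alpha$ is obtained by exchanging $r(R)_i<r(R)_k$, where $i<k$. Let the nonzero entry of row $k$ be in column $l$. If row $i$ has a nonzero entry to the right of column $l$, exchange the values of the two entries. This raises $c(R)$. Otherwise exchange the two rows. This keeps $R$ inside $\Lambda$ and fixes $c(R)$.

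Now suppose that $r(R)=\alpha$ and that $R$ agrees with $G_\alpha$ to the right of column $j$. Put $g=c(G_\alpha)_j$. A nonzero entry in column $j$ of $R$ lies in a row that is available at step $j$, so $c(R)_j\le g$. If $g=0$, the two placements agree in column $j$. If $g>0$, let $i$ be the row chosen at step $j$. In $R$, row $i$ has its entry $g$ in some column $l\le j$. Exchange columns $l$ and $j$ of $R$. This keeps $R$ inside $\Lambda$, fixes $r(R)$, weakly raises $c(R)$, and produces agreement in column $j$. Doing this for $j=n,\dots,1$ turns $R$ into $G_\alpha$. ∎

For example, let $\Lambda$ have row lengths $(7,4,2,2,2)$ and let $\alpha=(3,2,0,0,5)$. The rule gives $c(G_\alpha)=(0,5,0,2,0,0,3)$, in agreement with [AGL, Example 3.18].

Finally, take $\Lambda=\Lambda(p,q)$ and $(i_0,j_0)=(p+1,1)$. Then $m=p$ and $u$ is empty. Theorems A, B and C each describe the set of tableaux paired with the nonempty atom $\bar B_\mu$, for $\mu\in\mathbb N^p$. Since $B_\beta$ determines $\beta$,
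$$\tilde\mu=\pi_v(\mu_p,\dots,\mu_1,0^{n-p})=c(G_\mu).$$
The first equality is [AGL, Proposition 3.19].

When $p+q>n$, column $q-p+i$ has height $(p-i)+\min(i,n-q+1)$ for $i\in[p]$. The second equality then says that $\tilde\mu=(0^{q-p},\beta_1,\dots,\beta_p,0^{n-q})$, where, for $i=p,\dots,1$, the entry $\beta_i$ is the largest of the first $\min(i,n-q+1)$ unused entries of $\mu$. This is [AGL, Theorem 3.20].
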